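# Invariance of Manturov's parity bracket from one identity and one symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manturov's bracket of a two-component free link smooths all self-crossings and keeps the mixed ones. We give a short, self-contained proof of its invariance, with no pictures and no list of states. The third Reidemeister move is treated as a relabelling of six endpoints. We expand one side of it into two terms and observe that each term is fixed by the relabelling. This covers all parities and orientations of the move at once. The same proof applies to every parity, including the Gaussian parity of free knots.

## 1. The theorem and earlier proofs

A *graph* will mean a nonempty framed 4-graph. This is a finite 4-valent graph in which the half-edges at each vertex are split into two opposite pairs. Circles without vertices, called *free loops* and written ○, are allowed. The *components* are the closed curves obtained by going straight through every vertex. A *free link* is a class of graphs under the moves R1, R2, R3 recalled in §2. To *smooth* a vertex is to delete it and join its half-edges in non-opposite pairs, which can be done in two ways.

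Let V be the ℤ₂-vector space spanned by graphs, modulo the move R2 and the relations H ⊔ ○ = 0 for all graphs H. Let W be the quotient of V by the further relation ○ = 0. So in W every graph with a free loop is zero.

In a two-component graph G, call a vertex *odd* if both components pass through it, and *even* otherwise. Let {G} ∈ W be the sum of the graphs obtained by smoothing all even vertices in all possible ways.

**Theorem 1** (Manturov [M2, Theorem 4]). *If G and G′ represent the same two-component free link, then {G} = {G′}.*

### Earlier proofs

Manturov's proof [M1, M2] lists the local states on both sides of each move and matches them. For R3 there are two cases, with 8 + 8 and 2 + 2 states. Kim and Manturov [KM, Lemma 2.3] use the same method for tangles. Brackets for general parities are treated in [M3, IMN], and Nikonov [N] gives a general framework for such local replacement rules.

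The shortest earlier method I know is Kauffman's trick for the classical bracket [K; L, Chapter 3]. One smooths a crossing on each side of R3 and compares the results using R2. Kaestner and Kauffman [KK] use it, within a case analysis by crossing types, for a related parity bracket of virtual links.

### What is new

The theorem is Manturov's, and the idea of reducing R3 to R2 is Kauffman's. Calculating with Gauss words goes back, in this setting, to Turaev [T2]. The contribution here is a shorter proof, with two simplifications.

1. **Only one side of R3 is expanded.** The other side is the same fragment with its ends relabelled. A symmetry check replaces the comparison of two expansions.
2. **R3 has no cases.** We treat "even" and "odd" as fixed marks, which are not recomputed after a smoothing. Invariance under R2 then applies to partly smoothed graphs. The R3 argument needs only that one corner is even and that the other two have the same mark.

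| Method for R3 | Parity cases | Sides expanded | Local terms |
|---|---|---|---|
| Listing states | 2 | both | 20 |
| Kauffman's trick, applied to each case | 2 | both | 8 |
| This paper | 1 | one | 2 |

The whole proof expands a vertex four times and quotes no result. It is in §3, after the notation of §2. Sections 4 and 5 give consequences and are not needed for it.

## 2. Notation

We describe a fragment of a graph by its strands. The ends of the fragment are labelled 1, 1′, 2, 2′, …, and vertices are named by letters. For example, (1 x a 1′) is a strand that starts at end 1, goes straight through x and then a, and stops at end 1′. Strands are unoriented, so

$$(1\,x\,a\,1')=(1'\,a\,x\,1).$$

Vertices may be renamed. The Reidemeister moves are

$$
\begin{aligned}
\text{R1:}&& (1\,x\,x\,2)&\;\leftrightarrow\;(1\,2),\\
\text{R2:}&& (1\,x\,a\,1')(2\,x\,a\,2')&\;\leftrightarrow\;(1\,1')(2\,2'),\\
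\text{R3:}&& (1\,x\,a\,1')(2\,x\,b\,2')(3\,a\,b\,3')&\;\leftrightarrow\;(1\,a\,x\,1')(2\,b\,x\,2')(3\,b\,a\,3').
\end{aligned}
$$

The rest of the graph is arbitrary and is attached to the ends in the same way on both sides. These formulas therefore include every chord-diagram version of the moves.

The vertices shown are the *corners* of the move. They form a monogon, a bigon or a triangle. Any chosen corner of a triangle can play the role of x: number the two strands through it 1 and 2, with their unprimed ends next to it, and put the end 3 next to a.

A *marked graph* is a graph, with any number of components, in which each vertex is declared even or odd. When a vertex is smoothed, the other vertices keep their marks. Let ⟨G⟩ ∈ V be the sum of all smoothings of G at all its even vertices.

A move between marked graphs is *admissible* if every surviving vertex keeps its mark and the number of odd corners is even. These are the parity conditions of [M2].

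## 3. The proof

**Theorem 2.** *Admissible moves do not change ⟨G⟩.*

*Proof.* For sums S, T of marked fragments, write S ≡ T if their brackets agree whenever both are completed by the same marked remainder. Since the remainder is arbitrary, permuting the end labels preserves ≡.

Let x be even. Splitting the sum that defines the bracket according to the smoothing at x gives

$$(1\,x\,1')(2\,x\,2')\;\equiv\;(1\,2)(1'\,2')+(1\,2')(2\,1').\tag{1}$$

If the legs from x to 1′ and 2′ pass through vertices a and b, possibly equal, the same identity reads

$$(1\,x\,a\,1')(2\,x\,b\,2')\;\equiv\;(1\,2)(1'\,a\,b\,2')+(1\,b\,2')(2\,a\,1').\tag{2}$$

**R1.** The corner is even. Join 1′ to 2′ in (1):

$$(1\,x\,x\,2)\;\equiv\;(1\,2)\bigcirc+\,(1\,2)\;\equiv\;(1\,2).$$

**R2.** If both corners are odd, the two brackets agree term by term, by the definition of V. If both are even, put b = a in (2). Apply R1 to the first term and (1) to the second:

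$$(1\,x\,a\,1')(2\,x\,a\,2')\;\equiv\;(1\,2)(1'\,2')+(1\,2)(1'\,2')+(1\,1')(2\,2')\;\equiv\;(1\,1')(2\,2').$$

**R3.** Let T be the left side of the move. Let τ be the relabelling 1 ↔ 1′, 2 ↔ 2′, 3 ↔ 3′, which in a planar picture is a half-turn. Reading each strand backwards shows that the right side of the move is τT.

By admissibility we may take x even, and then a and b have the same mark. Apply (2), and use R2 to remove the bigon (1′ a b 2′)(3 a b 3′) from the first term:

$$T\;\equiv\;(1\,2)(1'\,2')(3\,3')\;+\;(1\,b\,2')(2\,a\,1')(3\,a\,b\,3').\tag{3}$$

The first term is fixed by τ. The second is sent to (1 a 2′)(2 b 1′)(3 b a 3′), which is the same marked fragment with the names a and b exchanged. Hence τT ≡ T. ∎

*Proof of Theorem 1.* A move does not change the component on which a strand lies, so surviving vertices keep their parity. Walk once around the monogon, bigon or triangle of the move. We change component exactly at the odd corners. There are only two components, so this happens an even number of times. Thus every move is admissible. Since {G} is the image of ⟨G⟩ in W, Theorem 2 applies. ∎

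## 4. Two complements

### The bracket of free knots

Theorem 2 also gives the other bracket theorem of [M2], namely Theorem 3 there, first proved in [M1].

For a one-component graph, call a vertex odd if its chord in the Gauss diagram is linked with an odd number of chords. Manturov's [G] is the one-component part of ⟨G⟩, taken modulo R2. Taking this part is well defined on V, because R2 preserves the number of components and H ⊔ ○ has at least two. So it suffices to check that all moves are admissible.

Number the positions of the cyclic Gauss word alternately 0 and 1. A vertex is even exactly when its two positions have different numbers. The moves R1 and R2 leave the numbers of the other positions unchanged, and R3 changes both numbers of each corner. So surviving vertices keep their parity.

The k corners of a move occupy k pairs of adjacent positions, whose numbers sum to k. Hence the number of even corners is congruent to k modulo 2, and the number of odd corners is even.

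### Each relation used is necessary

Let φ be any function from graphs to an abelian group. Suppose that the sum of φ over all smoothings at the even vertices is invariant under all admissible moves of marked graphs. Take a graph H and mark all its vertices odd.

- Adding an even curl gives φ(H ⊔ ○) = 0.
- Cut two disjoint arcs (1 2), (1′ 2′) out of H and insert an even bigon. The R2 computation gives 2φ(H) = 0.
- Adding an odd bigon shows that φ is invariant under R2.

So φ factors through V. The three facts used in §3, that loops vanish, that 1 + 1 = 0 and that odd bigons cancel, are all forced by the conclusion of Theorem 2.

## 5. The minimality applications

For completeness we derive the two minimality criteria used for the examples in [M2]. Call a graph *reduced* if it contains no bigon, that is, no left side of R2.

**Lemma 3.** *The reduced graphs without free loops form a basis of W. If such a graph H occurs in {G}, then H is obtained from G by smoothing some vertices.*

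*Proof.* Deleting a bigon erases two letters from the Gauss words of the components. Two deletions with the same pair of letters agree, and two with disjoint pairs commute. If the pairs are {a, b} and {b, c} with a ≠ c, then each occurrence of b lies between an a and a c. The two results then differ only by renaming a as c.

By induction on the number of vertices, all maximal sequences of deletions from a graph end at the same reduced graph. Thus each R2-class contains exactly one reduced graph. Deletions never destroy a free loop, so the classes set to zero in W are exactly those whose reduced graph has a free loop. This proves the first claim.

For the second, H is obtained from a smoothing of G by deleting bigons. Deleting a bigon is itself a smoothing of its two corners, as the R2 computation shows. ∎

For a one-component graph K and a vertex c, let K_c be the smoothing at c that has two components. It is the smoothing that respects an orientation of K.

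**Corollary 4** (Manturov).

(a) *Let L be a reduced two-component graph with at least one vertex and with all vertices odd. Then L is a smoothing of every equivalent graph. In particular, it has the fewest vertices in its class.*

(b) *Let K be a one-component graph with n ≥ 2 vertices. Suppose that exactly one chord z is linked with all the others, and that K_z is reduced. Then every graph equivalent to K has at least n vertices.*

*Proof.* (a) If L′ is equivalent to L, then {L′} = {L} = L. Apply Lemma 3.

(b) Put D(K) = Σ_c {K_c}, the bracket of Manturov's version of the Turaev cobracket [T1]. We first check that D is invariant, using Theorem 1 on each summand. If c is not a corner of the move, K_c changes by the same move. The corner of R1 contributes a graph with a free loop, hence zero.

At a corner x of R2 or R3, the oriented smoothing is one of the two terms of (2). Which one depends only on whether strands 1 and 2 run in the same direction, and τ preserves this.

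- In R2, the two corners give either the same fragment (1 a 2′)(2 a 1′), or two fragments that become (1 2)(1′ 2′) after R1. Their contributions cancel.
- In R3, a corner x gives the same term of (3) on both sides of the move, up to R2. Its contribution is unchanged.

So D is invariant.

The odd vertices of K_c are the chords linked with c. Hence {K_z} = K_z is a basis element with n − 1 vertices, while for c ≠ z all terms of {K_c} have fewer vertices. So K_z occurs in D(K). If K′ is equivalent to K, then K_z occurs in some {K′_c}. By Lemma 3, K′_c has at least n − 1 vertices, so K′ has at least n. ∎

**Example.** Use the residues modulo 8, together with z, as vertex names, and consider the cyclic Gauss words

$$L=(0\,1\,2\,3\,4\,5\,6\,7)\,(6\,1\,4\,7\,2\,5\,0\,3),\qquad K=(z\,0\,1\,2\,3\,4\,5\,6\,7\;z\,6\,1\,4\,7\,2\,5\,0\,3).$$

Neighbours differ by ±1 in the first word of L and by ±3 in the second. So L is reduced, and it is minimal by (a).

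We have K_z = L, and z is linked with every other chord. No other chord has this property, since 0 is unlinked with 1, 2, 4, 5, 6, 7, and 3 is unlinked with 4. So K is minimal by (b), although all its chords are even for the Gaussian parity.
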